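# Intermodal entanglement in Raman processes at arbitrary interaction times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully quantized Raman Hamiltonian (pump, Stokes, phonon and anti-Stokes modes) with coherent inputs is studied without truncating the dynamics. In the stimulated process, the four modes are shown to be genuinely entangled at every time $t>0$, with infinite Schmidt rank across every bipartition, for all couplings, detunings and phases. The pump, Stokes and phonon modes remain genuinely tripartite entangled at every $t>0$ when the anti-Stokes mode is discarded. The Stokes-phonon pair is entangled for almost every time and input. All six pairs can be entangled simultaneously, both at short times for strong inputs and at any time outside a discrete set for weak inputs. Their leading negativities are obtained, with a sharp threshold for the pump-Stokes pair. When only the Stokes mode is seeded, this pair is entangled at every $t>0$. In the spontaneous process, by contrast, the pump is separable from each individual mode at all times.

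## I. Introduction

Quantum repeaters and light-matter interfaces consume entanglement, and Raman scattering is a standard way of producing it. The usual tools for detecting it are the partial transposition test of Peres [1] and inequalities between field moments [2–4]. A moment inequality that is not violated leaves the question open. One that is evaluated on a truncated solution is reliable only as long as the truncation is.

Both limitations affect what is known about the fully quantum Raman model. Sen *et al.* [5] used a solution of second order in the couplings and found entanglement in four of the six pairs of modes. The pump-Stokes and phonon-anti-Stokes pairs were left undecided. Pathak, Křepelka and Peřina [6] and Thapliyal and Peřina [7] obtained the second-order noise coefficients and found the phonon entangled with the pump and with the Stokes mode. Giri *et al.* [8] applied higher-order witnesses to the second-order solution and added the pump-Stokes pair. They also reported three- and four-mode entanglement, using witnesses that can be negative when only two of the modes are entangled. Other treatments take the pump to be classical [9,10] or concern three-mode down-conversion [11]. A numerical study by Peřinová *et al.* is described in Ref. [5]. We know of no earlier proof of entanglement in the four-mode model beyond the perturbative regime.

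The aim of this work is to supply such proofs. The main results are Results 5 and 6, which hold at every instant, and Result 3, which holds at almost every instant. None of them involves a small parameter. Results 1 and 2 concern all six pairs, and Result 4 concerns the spontaneous and Stokes-seeded processes.

Several ideas are borrowed. The reduction to finite-dimensional invariant subspaces is standard for trilinear Hamiltonians. Projection onto a few Fock levels, however high, was used to detect entanglement in the Jaynes-Cummings model [12]. The expansion about the classical trajectory goes back to Hepp [13].

Section II describes the Hamiltonian and its propagator at large phonon number. Section III states the criteria and applies them to two, three and four modes. Section IV concludes. Two longer estimates are given in the appendices.

## II. Model Hamiltonian

With $\hbar=1$ and $N_x=x^\dagger x$, the Hamiltonian of Ref. [5] is

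$$H=\sum_{x=a,b,c,d}\omega_xN_x+V,\qquad V=g\,ab^\dagger c^\dagger+\chi\,acd^\dagger+\text{h.c.}\tag{1}$$

Here $a,b,c,d$ are the pump, Stokes, phonon and anti-Stokes modes. The couplings $g,\chi>0$ and the frequencies are arbitrary. The operators

$$N=N_a+N_b+N_d,\qquad Q=N_c+N_d-N_b\tag{2}$$

are conserved, and $H=\omega_aN+\omega_cQ+K$ with

$$K=\Delta_1N_b-\Delta_2N_d+V,\tag{3}$$

where $\Delta_1=\omega_b+\omega_c-\omega_a$ and $\Delta_2=\omega_a+\omega_c-\omega_d$. Since $N$ and $Q$ generate local phase rotations, it suffices to study $U=e^{-iKt}$.

We call a joint eigenspace of $N$ and $Q$ a *sector*. Sectors are finite-dimensional, because $2N+Q=2N_a+N_b+N_c+3N_d$. Hence every Fock matrix element of $U$ is an entire function of $t$. Such a function either vanishes identically or has a *discrete* set of zeros, meaning finitely many in each bounded interval. Since $K$ is real, the matrix of $U$ is symmetric.

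Now fix $N$ and $t>0$, and let $Q=q\to\infty$. The sector is spanned by the photon numbers $(k,l,j)$ of the modes $(a,b,d)$, the phonon number being $q+l-j$. Every matrix element of $c$ that occurs equals $\sqrt q+O(q^{-1/2})$. Up to an error $O(q^{-1/2})$, therefore, $U$ is the propagator of a linear coupler with the one-photon Hamiltonian

$$\sqrt q\begin{pmatrix}0&g&\chi\\ g&0&0\\ \chi&0&0\end{pmatrix}+\begin{pmatrix}0&0&0\\0&\Delta_1&0\\0&0&-\Delta_2\end{pmatrix}.\tag{4}$$

Put $\kappa=\sqrt{g^2+\chi^2}$. The first matrix has the simple eigenvalues $0,\pm\kappa$, with eigenvectors $w_0=(0,\chi,-g)/\kappa$ and $w_\pm=(\pm\kappa,g,\chi)/(\sqrt2\kappa)$. Let $\delta_0$ and $\delta$ be the expectation values of the second matrix in $w_0$ and $w_\pm$. The eigenvectors of (4) tend to $w_0,w_\pm$, and its eigenvalues are $\delta_0$ and $\pm\kappa\sqrt q+\delta$ up to $O(q^{-1/2})$. The one-photon propagator is thus $h(\kappa t\sqrt q)+o(1)$, where

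$$h(\theta)=e^{-i\delta_0t}w_0w_0^T+e^{-i\delta t}\left(e^{-i\theta}w_+w_+^T+e^{i\theta}w_-w_-^T\right).\tag{5}$$

No component of $w_\pm$ vanishes, so *every entry of $h(\theta)$ is a nonconstant trigonometric polynomial*. The sequence $\kappa t\sqrt q$ diverges while its increments tend to zero, so *every angle is one of its limit points modulo $2\pi$*.

## III. Intermodal entanglement

The input is the product of coherent states $|\alpha_1,\alpha_2,\alpha_3,\alpha_4\rangle$, with $\alpha_1\ne0$. We call the process *stimulated* if all four amplitudes are nonzero and *spontaneous* if only $\alpha_1$ is. With $\lambda=\sum_r|\alpha_r|^2$ and multi-indices $n=(n_a,n_b,n_c,n_d)$, the exact state is

$$\Psi=e^{-\lambda/2}\sum_n\psi(n)|n\rangle,\qquad \psi(n)=\sum_{n'}\langle n|U|n'\rangle\frac{\alpha^{n'}}{\sqrt{n'!}}.\tag{6}$$

The second sum runs over a single sector, and $\psi(0)=1$.

Let $\rho^\Gamma$ be the partial transpose of a two-mode state $\rho$. The negativity $\mathcal N$ is the sum of the moduli of the negative eigenvalues of $\rho^\Gamma$ [14]. A state with $\mathcal N>0$ is called NPT, and it is entangled [1]. We use three criteria.

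First, if $\rho^\Gamma\ge0$, its $2\times2$ principal minors give

$$|\langle e,l|\rho|0,0\rangle|^2\le\langle e,0|\rho|e,0\rangle\,\langle0,l|\rho|0,l\rangle\tag{7}$$

for any vector $e$ of the first mode and any Fock state $l$ of the second.

Second, let $\delta x=x-\langle x\rangle$, $B_x=\langle\delta x^\dagger\delta x\rangle$ and $D_{xy}=\langle\delta x\,\delta y\rangle$. The pair $xy$ is NPT if [3,4]

$$|D_{xy}|^2>B_xB_y.\tag{8}$$

Third, a multimode state is *genuinely* entangled if it is not a mixture of states each of which factorizes across some bipartition. For three modes, every such mixture obeys the Gühne-Seevinck inequality [15]

$$|\langle klm|\rho|000\rangle|\le\sqrt{p_{k00}\,p_{0lm}}+\sqrt{p_{0l0}\,p_{k0m}}+\sqrt{p_{00m}\,p_{kl0}},\tag{9}$$

where $p$ denotes the diagonal Fock elements of $\rho$.

### A. Two mode entanglement

#### 1. Onset in the six pairs

Let $\beta(t)$ solve the classical equations $i\dot\beta_r=\partial K/\partial\bar\beta_r$ with $\beta(0)=\alpha$. Displacing each mode by $-\beta_r(t)$ is a local operation, and it removes the linear terms from the Hamiltonian. Up to a phase, the displaced state $\Phi$ obeys $i\dot\Phi=(K_2(t)+V)\Phi$ with $\Phi(0)=|0\rangle$, where

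$$\begin{aligned}K_2&=\Delta_1N_b-\Delta_2N_d+\left[Ec^\dagger+Gc+\beta_3(ga^\dagger b+\chi d^\dagger a)+\text{h.c.}\right],\\ E&=\chi\beta_4a^\dagger+g\beta_1b^\dagger,\qquad G=g\beta_2a^\dagger+\chi\beta_1d^\dagger .\end{aligned}\tag{10}$$

Appendix A shows that the Taylor expansion $\Phi=|0\rangle+t\Phi_1+t^2\Phi_2+\cdots$ may be inserted into $\rho^\Gamma$, with remainders controlled in trace norm. Taking $E$ and $G$ at $t=0$, we find

$$\Phi_1=-iEc^\dagger|0\rangle,\qquad\Phi_2=-\tfrac12\left(EG+\chi^2\alpha_3\alpha_4c^\dagger d^\dagger\right)|0\rangle+\cdots.\tag{11}$$

The omitted terms are multiples of $1$, $a^\dagger$, $d^\dagger$, $c^{\dagger2}$, $a^\dagger c^\dagger$, $b^\dagger c^\dagger$, $b^\dagger c^{\dagger2}$ and $E^2c^{\dagger2}$ acting on the vacuum.

For the pairs $bc$ and $ac$, the term $\Phi_1$ puts an off-diagonal element between $|10\rangle$ and $|01\rangle$ into $\rho^\Gamma$. Hence

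$$\mathcal N_{bc}=g|\alpha_1|t+O(t^2),\qquad\mathcal N_{ac}=\chi|\alpha_4|t+O(t^2).\tag{12}$$

For the other four pairs, $\rho^\Gamma=|00\rangle\langle00|+t^2W+O(t^3)$ with $W$ of finite rank. A unitary $1+O(t^2)$ removes the elements of $W$ that connect $|00\rangle$ to its orthogonal complement, at a cost $O(t^4)$. On that complement, Eq. (11) leaves only a block on $|10\rangle,|01\rangle$:

$$M_{xy}=\begin{pmatrix}\nu_x&\mu_{xy}\\ \bar\mu_{xy}&\nu_y\end{pmatrix}.$$

Its entries are

$$\begin{gathered}\nu_a=\chi^2|\alpha_4|^2,\qquad\nu_b=g^2|\alpha_1|^2,\qquad\nu_c=\nu_a+\nu_b,\qquad\nu_d=0,\\ \mu_{ab}=-\tfrac12g^2\alpha_1\alpha_2,\qquad\mu_{ad}=-\tfrac12\chi^2\alpha_1\alpha_4,\\ \mu_{bd}=-\tfrac12g\chi\alpha_1^2,\qquad\mu_{cd}=-\tfrac12\chi^2\alpha_3\alpha_4 .\end{gathered}\tag{13}$$

With $[s]_+=\max(s,0)$, it follows that

$$\mathcal N_{xy}=\frac{t^2}{2}\Big[\sqrt{(\nu_x-\nu_y)^2+4|\mu_{xy}|^2}-\nu_x-\nu_y\Big]_++O(t^3).\tag{14}$$

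The bracket is positive exactly when $|\mu_{xy}|^2>\nu_x\nu_y$. Appendix A treats the pair $ab$ to all orders when this inequality is reversed. Together these give:

**Result 1.** *In the stimulated process, the pairs $ac$, $bc$, $ad$, $bd$ and $cd$ are NPT for all sufficiently small $t>0$, whatever the phases. So is $ab$ if $g|\alpha_2|>2\chi|\alpha_4|$. If $g|\alpha_2|<2\chi|\alpha_4|$, then $\mathcal N_{ab}=O(t^p)$ for every $p$.*

The parameters of Ref. [5] are $g=\chi$ and $(|\alpha_1|,\dots,|\alpha_4|)=(10,8,0.01,1)$. For these, all six pairs are entangled at once (Table I).

The coefficients (13) agree with the noise coefficients of Ref. [6]. The second-order witnesses of Ref. [8] for $ab$ and $cd$, if optimized over orders beyond those examined there, become negative under the same conditions. What Result 1 adds is the negativity of the exact state and the sharpness of the threshold.

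#### 2. All six pairs at a prescribed time

Fix $t$, put $\alpha=\epsilon\xi$, and expand in $\epsilon$ instead of $t$. At first order only four sectors occur:

$$\{|1000\rangle,|0110\rangle\},\quad\{|0100\rangle\},\quad\{|0010\rangle\},\quad\{|0001\rangle,|1010\rangle,|0120\rangle\}.$$

They carry the amplitudes $\xi_1,\dots,\xi_4$ respectively. Since $B_x=\|\delta x\,\Psi\|^2$, we get

$$\begin{gathered}B_a\le\epsilon^2|\xi_4|^2+O(\epsilon^3),\qquad B_b\le\epsilon^2(|\xi_1|^2+|\xi_4|^2)+O(\epsilon^3),\\ B_c=O(\epsilon^2),\qquad B_d=O(\epsilon^4).\end{gathered}\tag{15}$$

Under the rotations generated by $N$ and $Q$, each $D_{xy}$ transforms like the operator $xy$. This fixes its lowest-order monomials:

$$\begin{gathered}D_{bc}\simeq\gamma_1\alpha_1,\qquad D_{ac}\simeq\gamma_2\alpha_4,\qquad D_{ab}\simeq\gamma_3\alpha_1\alpha_2,\\ D_{ad}\simeq\gamma_4\alpha_1\alpha_4,\qquad D_{bd}\simeq\gamma_5\alpha_1^2+\gamma'\alpha_2\alpha_4,\qquad D_{cd}\simeq\gamma_6\alpha_3\alpha_4.\end{gathered}\tag{16}$$

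The coefficients are finite sums of products of matrix elements of $U$ and $U^\dagger$, so they are entire in $t$. Equation (11) gives $D_{bc}=-ig\alpha_1t+O(t^2)$, $D_{ac}=-i\chi\alpha_4t+O(t^2)$, and $D_{xy}=\mu_{xy}t^2+O(t^3)$ for the other pairs. As $D_{xy}$ is jointly smooth in $t$ and $\alpha$, none of $\gamma_1,\dots,\gamma_6$ vanishes identically.

Take $t$ outside their zeros and $\xi_1\xi_2\xi_3\neq0$. Choose $\xi_4\ne0$ so small that $\gamma_5\xi_1^2+\gamma'\xi_2\xi_4\ne0$ and

$$|\xi_4|^2(|\xi_1|^2+|\xi_4|^2)<|\gamma_3\xi_1\xi_2|^2 .$$

For small $\epsilon$, the last inequality gives (8) for $ab$. For each of the other five pairs, the left side of (8) is of lower order in $\epsilon$ than the right side.

**Result 2.** *For every $t$ outside a discrete set, there is a nonempty open set of coherent inputs for which all six pairs are NPT at time $t$.*

#### 3. The Stokes-phonon pair at arbitrary intensity

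The event $(N_b,N_c)=(R,0)$ implies $N\ge R$, and the event $(N_b,N_c)=(0,R)$ implies $Q\ge R$. Both $N$ and $Q$ are conserved. Initially both are at most the total number of quanta, which is Poisson distributed with mean $\lambda$. Each event therefore has probability at most $\lambda^R/R!$. If $\rho_{bc}^\Gamma\ge0$, Eq. (7) gives

$$|\langle R,R|\rho_{bc}|0,0\rangle|\le\lambda^R/R!\qquad\text{for all }R.\tag{17}$$

We show that this is incompatible with the dynamics. Let $y_R(t)$ be the expectation value of $1-N_c/R$ in the state $U|0,R,R,0\rangle$. It lies in $[0,1]$. Appendix B proves two facts.

(i) If (17) holds at time $t$ for a set of inputs of positive Lebesgue measure in $\mathbb C^4$, then $y_R(t)\to0$ as $R\to\infty$.

(ii) There is a constant $C>0$ such that, for all large $R$ and all $t$,

$$\ddot y_R\ge R\,(g^2-Cy_R).\tag{18}$$

Multiply (18) by a smooth, compactly supported function $\zeta\ge0$ and integrate twice by parts. Since $y_R$ is bounded,

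$$\liminf_{R\to\infty}\int\zeta\,y_R\,dt\ge\frac{g^2}{C}\int\zeta\,dt.$$

By approximation in $L^1$, this also holds when $\zeta$ is the indicator of a bounded measurable set. If $y_R\to0$ on that set, dominated convergence makes the left side zero. Thus $y_R(t)\to0$ only on a null set of times.

**Result 3.** *For almost every $t$, the Stokes-phonon pair is NPT for almost every input $\alpha\in\mathbb C^4$.*

The NPT property is stable under small perturbations. By Fubini's theorem, then, for almost every input the pair is entangled on an open set of times of full measure. In particular, there is no interval of time during which its entanglement vanishes. This is the nonperturbative counterpart of the second-order finding of Ref. [7].

#### 4. Spontaneous and Stokes-seeded processes

Let $\alpha_3=\alpha_4=0$. Then $Q\le0$, so every component of $\Psi$ satisfies

$$n_c+n_d\le n_b.\tag{19}$$

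In the spontaneous process equality holds in (19), so any two of $n_b,n_c,n_d$ determine the third. Tracing out two of these modes leaves a state that is block diagonal in the Fock basis of the third. Such a state is separable.

Now let $\alpha_2\neq0$, and define $\langle e|=\langle1|-\psi(1,0,0,0)\langle0|$ on the pump mode. By (19), $n_b=0$ forces $n_c=n_d=0$, so $\langle e,0|\rho_{ab}|e,0\rangle=0$. The right side of (7) therefore vanishes. The matrix element on its left side is

$$\langle e,l|\rho_{ab}|0,0\rangle=e^{-\lambda}\left[\psi(1,l,0,0)-\psi(1,0,0,0)\psi(0,l,0,0)\right].$$

The state $|0,l,0,0\rangle$ is stationary, and $|1,l,0,0\rangle$ couples only to $|0,l+1,1,0\rangle$. Solving this two-level problem gives

$$\begin{gathered}|\langle e,l|\rho_{ab}|0,0\rangle|=e^{-\lambda}\frac{|\alpha_1\alpha_2^l|}{\sqrt{l!}}\,|u_l-u_0|,\\ u_l=\cos\Omega_lt+\frac{i\Delta_1}{2\Omega_l}\sin\Omega_lt,\qquad\Omega_l^2=g^2(l+1)+\tfrac14\Delta_1^2 .\end{gathered}\tag{20}$$

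For any $t>0$, every point of $[-1,1]$ is a limit point of $u_l$. So $u_l\neq u_0$ for some $l$, and (7) is violated.

Finally, let $\alpha_2$ be arbitrary. By (19), $\langle0,1|\rho|0,1\rangle=0$ for the pairs $bc$ and $bd$. Each is therefore NPT as soon as $\langle1,1|\rho|0,0\rangle\ne0$. These two coherences are

$$e^{-\lambda}\sum_k\psi(k,1,1,0)\overline{\psi(k,0,0,0)},\qquad e^{-\lambda}\sum_k\psi(k,1,0,1)\overline{\psi(k,0,0,0)}.\tag{21}$$

Only sectors with $Q=0$ contribute, and in these the input is $|N,0,0,0\rangle$. The two expressions therefore have the form $e^{-\lambda}\alpha_1^sF(|\alpha_1|^2)$, with $s=1,2$ and $F$ entire and independent of $\alpha_2$. The values $F(0)$ are $\langle0110|U|1000\rangle$ and $\langle0101|U|2000\rangle/\sqrt2$.

Neither value vanishes identically in $t$. Indeed, its first nonzero Taylor coefficient is proportional to a sum over the shortest chains of transitions, and every transition element of $K$ is positive. Whenever $F(0)\ne0$, the zeros of $F$ are discrete.

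**Result 4.** *Let $\alpha_3=\alpha_4=0$.*

*(a) If $\alpha_2=0$, the pairs $ab$, $ac$ and $ad$ are separable at all times.*

*(b) If $\alpha_2\ne0$, the pair $ab$ is NPT at every $t>0$.*

*(c) For each $t$ outside a discrete set, the pairs $bc$ and $bd$ are NPT for all $\alpha_2$ and all but a discrete set of pump intensities.*

In Ref. [5], the entanglement in (b) was detected only for $|\alpha_2|>|\alpha_1|$, and only to second order.

### B. Three and four mode entanglement

Let $\alpha_3\neq0$, fix $t>0$, and write $\varphi(m)=\alpha_3^m/\sqrt{m!}$. Consider $\psi(k,l,m,j)$ for fixed photon numbers and $m\to\infty$. Since $\varphi(m+1)/\varphi(m)\to0$, the sum (6) is dominated by the input component with the fewest phonons. We denote that phonon number by $m-\sigma$. There are two cases.

- If $\alpha_4\ne0$, this component has all its photons in mode $d$, and $\sigma=k+2l$. We put $v_x(\theta)=\alpha_4h_{xd}(\theta)$.
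- If $\alpha_4=0$, it has all its photons in mode $a$, and $\sigma=l-j$. We put $v_x(\theta)=\alpha_1h_{xa}(\theta)$.

Choose any angle $\theta$, and let $m\to\infty$ along a sequence with $\kappa t\sqrt m\to\theta$ modulo $2\pi$. By Sec. II, the photons then pass through the linear coupler (5). Therefore

$$\frac{\psi(k,l,m,j)}{\varphi(m-\sigma)}\longrightarrow\frac{v_a(\theta)^k\,v_b(\theta)^l\,v_d(\theta)^j}{\sqrt{k!\,l!\,j!}}.\tag{22}$$

#### 1. Four modes

Each of the seven bipartitions separates $c$ from some optical mode $x$. Let $\psi_x(r,m)$ be the amplitude with $r$ photons in $x$, $m$ phonons, and the other two modes empty. The Schmidt rank across the bipartition is at least the rank of the matrix $\psi_x$. For this amplitude $\sigma=r\sigma_x$, with an integer $\sigma_x$ independent of $r$.

Suppose that a finite relation $\sum_rC_r\psi_x(r,m)=0$ holds for all $m$.

If $\sigma_x\ne0$, choose $\theta$ with $v_x(\theta)\neq0$. By (22), the term with index $r$ is then of exact order $m^{r\sigma_x/2}|\varphi(m)|$, unless $C_r=0$. These orders are all different, so every $C_r$ vanishes.

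If $\sigma_x=0$, Eq. (22) gives $\sum_rC_rv_x(\theta)^r/\sqrt{r!}=0$ for all $\theta$. Since $v_x$ takes infinitely many values, every $C_r$ again vanishes. In both cases the rank is infinite.

It remains to consider $\alpha_3=0$. The state factorizes across a bipartition exactly when all the corresponding $2\times2$ minors of $\psi$ vanish. These are entire in $t$, so factorization occurs either at all times or on a discrete set.

By (12) and (14), the pairs $bc$ and $bd$ are entangled at small times. This excludes the first alternative for every bipartition except $a|bcd$. For that one, the pair $ac$ excludes it if $\alpha_4\neq0$, and the pair $ab$ does so if $\alpha_4=0\ne\alpha_2$. In the spontaneous process, expanding $U$ in the sectors $N=1,2$ gives

$$\psi(1,1,1,0)-\psi(1,0,0,0)\psi(0,1,1,0)=\tfrac i6\,g(2g^2+\chi^2)\alpha_1^2t^3+O(t^4),$$

which is not identically zero.

**Result 5.** *If $\alpha_3\neq0$, then at every $t>0$ the state has infinite Schmidt rank across all seven bipartitions. In particular, it is genuinely four-mode entangled. If $\alpha_3=0$, it is genuinely four-mode entangled at every $t$ outside a discrete set.*

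#### 2. Three modes

Let $\alpha_3\alpha_4\ne0$ and trace out $d$. Every input component in the sector of $|k,l,m,j\rangle$ has at least $m-k-2l$ phonons. Also, $|\varphi|$ is decreasing beyond $|\alpha_3|^2$. For fixed $k,l$ and large $m$, unitarity therefore gives

$$|\psi(k,l,m,j)|^2\le|\varphi(m-k-2l)|^2\,\frac{\lambda^{k+l+j}}{(k+l+j)!}\qquad\text{for all }j.\tag{23}$$

Summing over $j$ yields $p_{klm}\le|\varphi(m-k-2l)|^2$. With $k=l=1$, the right side of (9) is then at most

$$|\varphi(m-2)|+|\varphi(m-1)|+|\varphi(m)|=o\big(|\varphi(m-3)|\big).$$

The matrix element on the left side is $e^{-\lambda}\sum_j\psi(1,1,m,j)\overline{\psi(0,0,0,j)}$. The bound (23) allows us to take the limit (22) under the sum, and we obtain

$$\begin{gathered}\frac{\langle1,1,m|\rho_{abc}|0,0,0\rangle}{\varphi(m-3)}\longrightarrow e^{-\lambda}\,v_a(\theta)\,v_b(\theta)\,f\big(v_d(\theta)\big),\\ f(z)=\sum_j\overline{\psi(0,0,0,j)}\,\frac{z^j}{\sqrt{j!}}.\end{gathered}\tag{24}$$

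The function $f$ is entire with $f(0)=1$, and $v_a,v_b,v_d$ are nonconstant. Each factor in the limit is thus analytic in $\theta$ and not identically zero. Choosing $\theta$ so that the product is nonzero, we find that (9) is violated for some large $m$.

Next let $\alpha_3=\alpha_4=0$ and trace out $a$. For $(n_b,n_c,n_d)=(2,1,1)$, Eq. (19) makes the right side of (9) zero. The coherence on the left has the same form as (21), now with $s=3$ and $F(0)=\langle0211|U|3000\rangle/\sqrt6$. The argument for Result 4(c) applies, through the chain

$$|3000\rangle\to|2110\rangle\to|1220\rangle\to|0211\rangle.$$

**Result 6.** *(a) If $\alpha_3\alpha_4\ne0$, the pump-Stokes-phonon state is genuinely tripartite entangled at every $t>0$.*

*(b) Let $\alpha_3=\alpha_4=0$. For each $t$ outside a discrete set, the Stokes-phonon-anti-Stokes state is genuinely tripartite entangled for all $\alpha_2$ and all but a discrete set of pump intensities.*

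**Table I.** Entanglement in the stimulated process. The third column evaluates Eqs. (12) and (14) at the parameters of Ref. [5], with $\tau=gt$. "Weak inputs" refers to Result 2.

| Modes | Reported at second order | Leading negativity | Beyond short times |
|---|---|---|---|
| $ab$ | Ref. [8] | $13.1\,\tau^2$ | weak inputs |
| $ac$ | Refs. [5–8] | $\tau$ | weak inputs |
| $ad$ | Refs. [5,8] | $4.5\,\tau^2$ | weak inputs |
| $bc$ | Refs. [5–8] | $10\,\tau$ | almost every time and input |
| $bd$ | Refs. [5,8] | $20.7\,\tau^2$ | weak inputs |
| $cd$ | no | $2.5\times10^{-7}\,\tau^2$ | weak inputs |
| $abc$ | not shown to be genuine [8] | | genuine, every $t>0$ |
| $abcd$ | not shown to be genuine [8] | | genuine, every $t>0$ |

## IV. Conclusions

The stimulated Raman process produces genuine three- and four-mode entanglement at every instant, for all couplings, detunings and phases. Its Stokes-phonon entanglement persists for almost every time and input, with pump depletion fully included. These statements go beyond Refs. [5–8], which are confined to second order in the couplings.

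At short times, both pairs left open in Ref. [5] are entangled for the parameters used there. The dependence on the pump phase found in that work belongs to the witnesses, since the leading negativities do not depend on any phase. In the spontaneous process, on the other hand, no witness can detect entanglement between the pump and a single other mode. Those pairs are separable, although the pump is entangled with the three modes together.

The results have limits. The model is lossless and the inputs are coherent. Results 3, 5 and 6(a) rely on rare events of high occupation, so they establish entanglement without giving a useful lower bound on its amount. Below the threshold in Result 1, we have shown that $\mathcal N_{ab}$ is smaller than any power of $t$, but not that the pair is separable. For strong stimulated inputs at a prescribed long time, the five pairs other than $bc$ remain undecided.

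## Appendix A: Remainders and the pump-Stokes threshold

The operator $2N+Q$ commutes with $K$ and dominates the total number of quanta. All its moments are finite in a coherent state, and $K$ is a polynomial in the mode operators. Hence $\Psi(t)$ is smooth in $t$ in the space of Fock sequences that decay faster than any power. Displacements act smoothly on this space, so the same is true of $\Phi(t)$.

It follows that each reduced density matrix is smooth in the norm $\sum_{n,n'}|\rho_{nn'}|$. This norm is invariant under partial transposition and dominates the trace norm. The negativity is Lipschitz in the trace norm of $\rho^\Gamma$. This justifies the remainders in Eqs. (12) and (14).

Now assume $g|\alpha_2|<2\chi|\alpha_4|$, so that $M_{ab}$ is positive definite. The only part of $K_2+V$ that raises the photon number is $Ec^\dagger+Gc$, and it raises it by one. By induction, the Taylor coefficient $\Phi_p$ contains at most $p$ photons. Its $p$-photon part equals that of

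$$e^{-i(Ec^\dagger+Gc)}|0\rangle=e^{-iEc^\dagger-EG/2}|0\rangle,$$

with $E$ and $G$ taken at $t=0$.

In the displaced frame, $\langle k,l|\rho_{ab}|k',l'\rangle$ therefore starts at order $t^{k+l+k'+l'}$, and only $n_d=0$ contributes at this order. Multiply these leading coefficients by $z_a^kz_b^l\bar w_a^{k'}\bar w_b^{l'}/\sqrt{k!\,l!\,k'!\,l'!}$ and sum. The result is

$$\exp\Big[E(z)\overline{E(w)}-\tfrac12g\alpha_2z_aE(z)-\tfrac12\overline{g\alpha_2w_aE(w)}\Big],$$

where $E(z)=\chi\alpha_4z_a+g\alpha_1z_b$. Partial transposition interchanges $z_b$ and $\bar w_b$, which turns this into

$$L(z)\overline{L(w)}\,e^{z^TM_{ab}\bar w},\qquad L(z)=\exp\big[g\chi\alpha_4z_a(\bar\alpha_1z_b-\tfrac12\alpha_2z_a)\big].$$

Fix $p$ and restrict to the levels $k+l\le p$. The factor $e^{z^TM_{ab}\bar w}$ gives a positive definite matrix, namely the direct sum of the symmetric tensor powers of $M_{ab}$. Multiplication by $L$ is triangular with unit diagonal, so it preserves positive definiteness.

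Thus the restriction of $\rho_{ab}^\Gamma$, rescaled on both sides by the diagonal matrix $t^{-(k+l)}$, has a positive definite limit. It is therefore positive for small $t$. All the remaining entries of $\rho_{ab}^\Gamma$ have vanishing Taylor coefficients through order $p$, so together they have norm $O(t^{p+1})$. Hence $\mathcal N_{ab}=O(t^{p+1})$.

## Appendix B: Estimates for the Stokes-phonon pair

Throughout, $C$ denotes constants independent of $R$. We use two classical inequalities for polynomials $P$ of degree at most $p$.

- *Brudnyi-Ganzburg* [16]. If $P$ is real, $\mathcal B\subset\mathbb R^s$ is a convex body and $S\subset\mathcal B$ has positive measure, then $\sup_{\mathcal B}|P|\le(4s|\mathcal B|/|S|)^p\sup_S|P|$.
- *Bernstein.* In one variable, $\sup_{|z|\le1}|P|\le(1+\sqrt2)^p\sup_{[-1,1]}|P|$.

**Proof of (i).** Choose a cube $\mathcal B\supset[-1,1]^8$ in $\mathbb C^4=\mathbb R^8$ such that (17) holds on a subset $S\subset\mathcal B$ of positive measure. By (6),

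$$e^\lambda\langle R,R|\rho_{bc}|0,0\rangle=\sum_{n,n'}T_{nn'}\frac{\alpha^n\bar\alpha^{n'}}{\sqrt{n!\,n'!}},\tag{B1}$$

where

$$T_{nn'}=\sum_{k,j}\langle k,R,R,j|U|n\rangle\,\overline{\langle k,0,0,j|U|n'\rangle}.$$

The Cauchy-Schwarz inequality gives $|T_{nn'}|\le1$. Since the vacuum is stationary, $T_{n0}=\langle0,R,R,0|U|n\rangle$.

There are at most $8^p$ monomials of degree $p$ in (B1), and for each of them $n!\,n'!\ge p!/8^p$. Their sum is thus at most $C^p/\sqrt{p!}$ on $\mathcal B$. Because $p!\ge(R!)^2(p-2R)!$, all terms of degree $p>2R$ together contribute at most $C^R/R!$.

Let $P_R$ be the part of (B1) of degree at most $2R$. By (17) and the last estimate, $|P_R|\le C^R/R!$ on $S$. Apply the Brudnyi-Ganzburg inequality to its real and imaginary parts, and then Bernstein's inequality in each of the eight variables. This extends the bound, with a larger $C$, to the complex unit polydisc.

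Now substitute $\operatorname{Re}\alpha=z/2$ and $\operatorname{Im}\alpha=z/2i$, which replaces $(\alpha,\bar\alpha)$ by $(z,0)$. Cauchy's estimate gives

$$|\langle0,R,R,0|U|n\rangle|\le C^R\,\frac{\sqrt{n!}}{R!}$$

for every $n$ with at most $2R$ quanta.

This covers the whole sector $N=R$, $Q=0$, in which $n_c\le R$ and $n!\le R!\,n_c!$. Since $U$ is symmetric, we obtain

$$|\langle n|U|0,R,R,0\rangle|^2\le C^R\,\frac{n_c!}{R!}\le\frac{C^R}{(R-n_c)!}.$$

The sector has at most $(R+1)^2$ states. For every $\eta>0$, the probability of $R-n_c\ge\eta R$ therefore tends to zero. Hence $y_R(t)\to0$.

**Proof of (ii).** Write $V=X+X^\dagger$ with $X=(gab^\dagger+\chi a^\dagger d)c^\dagger$, so that $[K,N_c]=X^\dagger-X$. In the sector $N=R$, $Q=0$, every occupation number is at most $R$. The commutators with the detuning terms are cubic and have norm $O(R^{3/2})$. Thus, uniformly in $t$,

$$R\,\ddot y_R=2\langle[X,X^\dagger]\rangle+O(R^{3/2}).\tag{B2}$$

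Direct calculation gives

$$\begin{aligned}[X,X^\dagger]={}&g^2\left[N_bN_c-N_a(N_b+N_c+1)\right]+\chi^2\left[N_aN_c-N_d(N_a+N_c+1)\right]\\&-g\chi\left(a^2b^\dagger d^\dagger+\text{h.c.}\right).\end{aligned}$$

In this sector $Y=R-N_c$ equals $N_a+2N_d$, and $N_b\ge N_c$. Consequently $N_bN_c\ge R^2-2RY$ and $N_a,N_d\le Y$. The Cauchy-Schwarz inequality gives

$$|\langle a^2b^\dagger d^\dagger\rangle|\le\langle N_a^2\rangle^{1/2}\langle N_bN_d\rangle^{1/2}\le R\langle Y\rangle.$$

As $\langle Y\rangle=Ry_R$, we conclude that $\langle[X,X^\dagger]\rangle\ge R^2(g^2-Cy_R)$. Substituting this into (B2) proves (18) for large $R$.

## References

[1] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[2] L.-M. Duan, G. Giedke, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **84**, 2722 (2000).

[3] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).

[4] E. Shchukin and W. Vogel, Phys. Rev. Lett. **95**, 230502 (2005).

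[5] B. Sen, S. K. Giri, S. Mandal, C. H. R. Ooi and A. Pathak, Phys. Rev. A **87**, 022325 (2013); arXiv:1301.0286.

[6] A. Pathak, J. Křepelka and J. Peřina, arXiv:1210.3779.

[7] K. Thapliyal and J. Peřina, arXiv:1812.08264.

[8] S. K. Giri, B. Sen, A. Pathak and P. C. Jana, Phys. Rev. A **93**, 012340 (2016); arXiv:1508.06949.

[9] K. Thapliyal and J. Peřina Jr., arXiv:2102.09450.

[10] F. Schlawin, arXiv:2607.12676.

[11] P. D. Nation and M. P. Blencowe, New J. Phys. **12**, 095013 (2010); K. Chinni and N. Quesada, arXiv:2312.09239; W. Xing and T. C. Ralph, arXiv:2610.39387.

[12] S. Bose, I. Fuentes-Guridi, P. L. Knight and V. Vedral, Phys. Rev. Lett. **87**, 050401 (2001); S. Scheel, J. Eisert, P. L. Knight and M. B. Plenio, J. Mod. Opt. **50**, 881 (2003).

[13] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[14] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[15] O. Gühne and M. Seevinck, New J. Phys. **12**, 053002 (2010).

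[16] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
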